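\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MB}{\mathcal{M}_{\rm B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lh}{\mathfrak{h}}
\newcommand{\ls}{\mathfrak{s}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bth}{\overline{\theta}}
\newcommand{\spq}{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sto}{Sto}
\DeclareMathOperator{\THom}{THom}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
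\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Integral structures on twisted wild character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will show that spaces of twisted Stokes representations are smooth and quasi-Hamiltonian over any commutative ring, for any smooth affine group with a quadratic Lie algebra. For complex reductive groups the structure lifts to $K_2$. It follows that all the symplectic twisted wild character varieties are log Calabi--Yau, after normalisation.
\end{abstract}

\maketitle

\section{Introduction}

This article strengthens the theorem of Boalch and Yamakawa \cite{BY} on the symplectic geometry of twisted Stokes data. Stokes data are solutions of an equation in a group, so they make sense over any ring and for any structure group. We will see that their quasi-Hamiltonian structure exists in the same generality, and that for reductive groups it is integral in a second sense: the two-form is the logarithmic derivative of an object in algebraic $K$-theory.

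One motivation is the folklore conjecture that character varieties are log Calabi--Yau (see \cite{Su} \S1.2 for its history). This says that the symplectic volume form should have a simple pole along each boundary divisor of a suitable compactification, and nothing worse on any blow-up. The $K$-theoretic origin of the form bounds the poles from above, and the Stokes diagram will provide a compactification where they all occur.

\subsection{Summary of results}
We begin with what is known. Let $G$ be a connected complex reductive group with a nondegenerate invariant symmetric form on its Lie algebra. Fix a compact surface with non-empty boundary, a local system of groups with fibre $G$ preserving the form, and a possibly ramified irregular class at each boundary circle. The main theorem of \cite{BY}, which builds on \cite{AMM, gbs}, says that the space
$$\cR=\THom_{\mathbb S}(\Pi,G)$$
of twisted Stokes representations is a smooth affine variety, and a twisted quasi-Hamiltonian space for the group $\bH$ that changes the framings. The moment map $\mu:\cR\to\bH(\bar\partial)$ records the inverse formal monodromies. Hence the wild character variety $\MB=\Spec\cO(\cR)^\bH$ is Poisson.

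Our first result removes the hypotheses on the ground field and on the group.

\begin{thm}\label{thm: ring}
Let $k$ be a commutative ring and $G$ a smooth affine group scheme over $k$. Then $\cR$ is a smooth affine $k$-scheme. If the Lie algebra of $G$ has a perfect symmetric bilinear form, invariant under $G$ and the monodromy, then $\cR$ is a twisted quasi-Hamiltonian $\bH$-space over $k$, compatibly with base change.
\end{thm}

Here $G$ need not be reductive or connected, and no prime is inverted. The usual axioms contain the constants $\frac12$ and $\frac1{12}$, and Definition \ref{defn: tqh} puts them in a form without denominators. In the setting of \cite{BY} we recover the same two-form $\omega$.

For the other results we return to that setting. Call the bilinear form \emph{even} if $(y,y)\in2\IZ$ for each cocharacter $y$ of $G$. A $K_2$-lift (Definition \ref{defn: k2}) is an invariant trivialisation $\tau$ of a $K_2$-torsor pulled back by $\mu$, whose logarithmic derivative is $\omega$.

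\begin{thm}\label{thm: k2}
Let $G$ be a connected complex reductive group. If the form is even then every space $\cR$ has a $K_2$-lift. Conversely, if the space of the untwisted tame three-holed sphere has a $K_2$-lift then the form is even.
\end{thm}

Every invariant form is a linear combination of even ones, so this has consequences for all of them.

\begin{thm}\label{thm: cy}
Let $G$ be a connected complex reductive group and $\cC\subset\bH(\bar\partial)$ any twisted conjugacy class. Let $U$ be the normalisation of an irreducible component of $\mu^{-1}(\overline\cC)\spq\bH$. Then:

1) The smooth locus of $U$ is symplectic, of dimension $2n$ say, and its symplectic form $\omega_U$ is a linear combination of forms $\dlog f\wedge\dlog g$ with $f,g\in\IC(U)^*$.

2) There is a normal projective variety $X$ and a reduced divisor $D$ with $U=X\setminus D$, such that $\operatorname{div}(\omega_U^n)=-D$ and $(X,D)$ is log canonical. In particular $K_X+D\sim0$.
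\end{thm}

\begin{cor}\label{cor: sphere}
If $U$ is smooth and $n>0$ then its dual boundary complex has the rational homology of the sphere $S^{2n-1}$.
\end{cor}

This is the rational shadow of the homotopy sphere predicted by the geometric $P=W$ conjecture \cite{KNPS}. We do not determine the homotopy type, and Theorems \ref{thm: k2} and \ref{thm: cy} are proved only over $\IC$. Both of them fail for non-reductive groups (\S\ref{ssn: eg}).

The closest earlier work is as follows. Li-Bland--\v Severa \cite{LBS} approach untwisted fission spaces in a framework that allows Lie groups with quadratic Lie algebras. The non-skew tensor that we use in place of $\omega$ is essentially the inverse of the tensor $\sigma$ of \v Severa \cite{Sev}. Classes in $K_2$ on moduli spaces of decorated local systems go back to Fock--Goncharov \cite{FG}. Goncharov--Kontsevich \cite{GK} construct cluster structures on stacks of Stokes data with complete flags, for a constant group with connected centre. Theorem \ref{thm: k2} instead concerns the quasi-Hamiltonian space itself, with arbitrary Levi subgroups and interior twists, and so it reaches every symplectic leaf. It rests on the central extensions of Brylinski--Deligne \cite{BD}.

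Following Whang \cite{Wh} for ${\rm SL}_2$, Su \cite{Su} proved part 2) of Theorem \ref{thm: cy} in the tame untwisted case with generic eigenvalues (where he also shows that $X$ may be taken of Fano type). We borrow his strategy of combining a logarithmic volume form with a filtration for which the Poisson bracket has degree zero. He obtains the first ingredient from nonabelian Hodge theory, whereas here it comes from Theorem \ref{thm: k2}, with no genericity condition. The second ingredient is new in the wild case.

The proofs of Theorems \ref{thm: ring} and \ref{thm: cy} share one estimate, Lemma \ref{lem: est}. It weights each Stokes multiplier by the size of the corresponding exponent, and handles all the levels at once. It is similar in spirit to the action filtration of Legendrian contact homology, and to Malten's criterion for cross sections \cite{Mal}.

The article is arranged as follows. Section \ref{sn: data} sets up Stokes data over a ring, and \S\ref{sn: tqh} proves Theorem \ref{thm: ring}. Then \S\ref{sn: k2} constructs the $K_2$-lift and \S\ref{sn: cy} the compactifications. We finish with two examples.

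\section{Stokes data over a ring}\label{sn: data}

Let $G$ be a smooth affine group scheme over $k$, with Lie algebra $\g$. The surface is connected and oriented, of genus $p$, with $m\ge1$ boundary circles. Its fundamental group $\Gamma$ is free, and has a presentation with generators $\delta_i,\alpha_l,\beta_l$ and the relation $\delta_1\cdots\delta_m\prod_{l=1}^p\alpha_l\beta_l\alpha_l^{-1}\beta_l^{-1}=1$. A local system of groups is an action of $\Gamma$ on $G$. We write $\wt G=G\rtimes\Gamma$, and call the cosets of $G$ in $\wt G$ (or in any such semidirect product) \emph{twists} of $G$.

\subsection{Irregular classes}
Fix a boundary circle, with class $\delta\in\Gamma$. An \emph{exponent} is a finite sum $q=\sum a_rz^{-r}$ with $a_r\in\IC$ and $r\in\IQ_{>0}$, viewed as a function of $|z|>0$ and $\arg z\in\IR$. Let $q'$ be obtained from $q$ by increasing $\arg z$ by $2\pi$.

Let $I$ be a finitely generated group of exponents with $I'=I$, and let $\IT$ be the split $k$-torus with character lattice $I$. It has an automorphism $t\mapsto t'$ defined by $q'(t')=q(t)$. As in \cite{BY} \S4.2, an irregular class is given by a homomorphism $\IT\to G$ for which some $P\in G(k)\delta$ satisfies $PtP^{-1}=t'$ on the image of $\IT$. The tame case is $I=0$. The centraliser $H$ of $\IT$ is smooth (\cite{CGP} A.8.10), and the formal monodromy lies in its twist $H(\partial)=HP$. There is a weight decomposition
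$$\g=\bigoplus_{q\in I}\g_q,\qquad \g_0=\lh={\rm Lie}(H),\qquad \Ad_h\g_q=\g_{q'}\quad(h\in H(\partial)).$$
Let $\Phi$ be the finite set of nonzero $q$ such that $\g_q$ or $\g_{-q}$ is nonzero.

\subsection{Singular directions and heights}
If $q\in\Phi$ has leading term $az^{-r}$, put $\ell_q(t)=ae^{-irt}$ for $t\in\IR$. Let $\cdots<d_0<d_1<\cdots$ be the numbers at which some $\ell_q$ is real, labelled so that the direction of the basepoint lies in $(d_0,d_1]$. Then $d_{j+s}=d_j+2\pi$ for some $s$. Define
$$\Phi_j^\pm=\{q\in\Phi\mid \pm\im\ell_q>0\text{ on }(d_j,d_{j+1})\},\qquad
\Psi_j=\{q\in\Phi\mid\ell_q(d_j)\in\IR_{<0}\}.$$
Thus $\Psi_j$ consists of the $q$ for which $e^q$ has maximal decay along $d_j$. We have
$$\tfrac{d}{dt}\im\ell_q=-r\re\ell_q,\qquad \tfrac{d}{dt}\re\ell_q=r\im\ell_q,$$
and the first equation shows that $\Psi_j=\Phi^-_{j-1}\cap\Phi_j^+$.

\begin{lem}\label{lem: heights}
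There are cocharacters $e_j:I\to4\IZ$ $(j\in\IZ)$ with $e_{j+s}(q)=e_j(q')$, such that $e_j<0$ on $\Psi_j$, and $\lambda_j:=e_{j+1}-e_j$ satisfies $\pm\lambda_j>0$ on $\Phi^\pm_j$.
\end{lem}

\begin{proof}
Consider the additive maps $I\to\IR$ given by $q\mapsto\re q(\varepsilon e^{id_j})$. They have the stated periodicity, and on $q\in\Phi$ they equal $\varepsilon^{-r}(\re\ell_q(d_j)+o(1))$. Up to periodicity there are finitely many inequalities to check. They hold for small $\varepsilon>0$, since $\re\ell_q$ is strictly monotone on $[d_j,d_{j+1}]$ in the required direction. They are strict, so we may approximate the maps with $1\le j\le s$ by rational ones, extend periodically, and rescale.
\end{proof}

If $\Phi$ is empty we put $s=0$ and $e_j=0$.

\subsection{Stokes representations}
For a cocharacter $\nu$ of $\IT$ let $U(\nu)\subset G$ be the subgroup contracted to $1$ by $\nu$. A finite intersection $\bigcap U(\nu_i)$ is a smooth closed subgroup with connected fibres, whose Lie algebra is the sum of the $\g_q$ with all $\nu_i(q)>0$ (\cite{CGP} 2.1.8, 2.1.11). It is normalised by $H$. Intersecting two such groups shows that it depends only on its Lie algebra. Define the Stokes groups by
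$$\Sto_j=U(\lambda_j)\cap U(-\lambda_{j-1}).$$
The Lie algebra is $\ls_j=\bigoplus_{q\in\Psi_j}\g_q$. So for complex reductive groups these are the Stokes groups of \cite{BY}, and in general Lemma \ref{lem: heights} gives
\begin{equation}\label{eq: contract}
\Sto_j\subset U(-e_j).
\end{equation}

Now choose an irregular class at each boundary circle. Let $M$ be the smooth affine scheme of tuples
$$C_i\in G,\quad h_i\in H_i(\partial),\quad S_{ij}\in\Sto_{ij}\ (1\le j\le s_i),\quad A_l\in G\alpha_l,\quad B_l\in G\beta_l,$$
and let $w:M\to G$ be the word
\begin{equation}\label{eq: word}
w=\prod_{i=1}^mC_i^{-1}h_iS_{is_i}\cdots S_{i1}C_i\ \prod_{l=1}^pA_lB_lA_l^{-1}B_l^{-1}.
\end{equation}
Put $\bH=\prod H_i$. An element $(g,x_1,\ldots,x_m)$ of $G\times\bH$ sends $C_i$ to $x_iC_ig^{-1}$, conjugates $h_i$ and $S_{ij}$ by $x_i$, and conjugates $A_l$ and $B_l$ by $g$. As in \cite{BY} \S6.1, the scheme of twisted Stokes representations is
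$$\cR=w^{-1}(1)/G\cong w^{-1}(1)\cap\{C_1=1\},$$
and $\mu=(h_1^{-1},\ldots,h_m^{-1})$ takes values in $\bH(\bar\partial)=\prod H_i(\partial)^{-1}$.

\section{Quasi-Hamiltonian geometry without denominators}\label{sn: tqh}

Fix a perfect invariant symmetric form $(\,,)$ on $\g$. All twists are assumed to preserve it. The form pairs $\g_q$ perfectly with $\g_{-q}$, so it is perfect on $\lh$ and zero on $\ls_j$.

For a map $f$ from a smooth scheme to a twist of $G$, write $\theta_f=f^{-1}df$ and $\bth_f=df\,f^{-1}$. We will use bilinear forms $b$ on the tangent bundle that are not skew, and $b^t$ denotes the transpose. For vector fields $u,v,x$ put
\begin{gather*}
\Theta_2(f)(u,v)=(\theta_f(u),\theta_f(v)),\qquad \Theta_3(f)(u,v,x)=(v\cdot\theta_f(u),\theta_f(x)),\\
Db(u,v,x)=u\cdot b(x,v)+v\cdot b(u,x)-b(x,[u,v])-(L_xb)(u,v),
\end{gather*}
where $L$ is the Lie derivative. If $G$ acts on $N$ and $\xi\in\g$, let $\xi_N$ be the derivative of the action along $\xi$.

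\begin{defn}\label{defn: tqh}
A twisted quasi-Hamiltonian $G$-space over $k$ is a smooth affine $G$-scheme $N$ with an invariant bilinear form $b$ and an equivariant map $\mu$ to a twist of $G$, such that

{\rm(Q1)} $b+b^t=\Theta_2(\mu)$ and $Db=\Theta_3(\mu)$,

{\rm(Q2)} $b(u,\xi_N)=-(\theta_\mu(u),\xi)$ for all $\xi\in\g$,

{\rm(Q3)} $b$ is perfect.
\end{defn}

Since $\theta_\mu(\xi_N)=\Ad_\mu^{-1}\xi-\xi$, the first two axioms give
\begin{equation}\label{eq: q2}
b(\xi_N,u)=(\xi,\bth_\mu(u)).
\end{equation}

This is the usual notion when $2$ is invertible. Indeed, write $b=\frac12\Theta_2(\mu)-\omega$, so that $\omega=\frac12(b^t-b)$ is a two-form, and put $\chi(u,v,x)=([\theta_\mu(u),\theta_\mu(v)],\theta_\mu(x))$. Then $D\omega=-d\omega$, and the Maurer--Cartan equation gives $D\Theta_2(\mu)=2\Theta_3(\mu)-\chi$. So (Q1) says $d\omega=\frac12\chi$, and (Q2) says $\omega(-\xi_N,\cdot)=\frac12(\theta_\mu+\bth_\mu,\xi)$. By (Q2), $b(u,\cdot)=0$ forces $d\mu(u)=0$, so (Q3) says $\ker\omega\cap\ker d\mu=0$. These are the axioms of \cite{gbs, BY}.

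\subsection{Fusion and reduction}
Put $c(f,g)(u,v)=(\theta_f(u),\bth_g(v))$. The next lemma is a version of the Polyakov--Wiegmann identity.

\begin{lem}\label{lem: pw}
The pairs $(f,b)$ on a given smooth scheme form a group under
$$(f,b)(g,b')=(fg,\,b+b'+c(f,g)),$$
in which the pairs $(1,b)$ are central. The maps sending $(f,b)$ to $b+b^t-\Theta_2(f)$ and to $Db-\Theta_3(f)$ are homomorphisms.
\end{lem}

\begin{proof}
Write $\alpha=\theta_f$ and $\beta=\bth_g$, so that $\theta_{fg}=\Ad_g^{-1}(\alpha+\beta)$ and $\bth_{fg}=\bth_f+\Ad_f\beta$. These formulae give associativity, and also $\Theta_2(fg)=\Theta_2(f)+\Theta_2(g)+c+c^t$ with $c=c(f,g)$. Put $\nu=u\beta_v-\beta_{[u,v]}=v\beta_u+[\beta_u,\beta_v]$. The Maurer--Cartan equations give
$$Dc(u,v,x)=(v\alpha_u,\beta_x)+(\alpha_x,\nu)-([\alpha_u,\alpha_x],\beta_v)+(\alpha_u,[\beta_v,\beta_x]).$$
Since $v(\Ad_g^{-1}y)=\Ad_g^{-1}(vy-[\beta_v,y])$, we also have
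$$\Theta_3(fg)=(v\alpha_u+\nu+[\alpha_u,\beta_v],\,\alpha_x+\beta_x),\quad
\Theta_3(f)=(v\alpha_u,\alpha_x),\quad\Theta_3(g)=(\nu,\beta_x).$$
By invariance of the form, $Dc=\Theta_3(fg)-\Theta_3(f)-\Theta_3(g)$.
\end{proof}

We write $\wh f=(f,0)$. Its inverse is $(f^{-1},\Theta_2(f))$.

\begin{lem}\label{lem: fusion}
Let $(N,b)$ be a twisted quasi-Hamiltonian $G\times G\times K$-space with moment map $(f,g,\mu_K)$. Then $b'=b+c(f,g)$ makes $N$ a twisted quasi-Hamiltonian $G\times K$-space, for the diagonal action of $G$, with moment map $(fg,\mu_K)$.
\end{lem}

\begin{proof}
Invariance is clear and (Q1) follows from Lemma \ref{lem: pw}. Let $\xi^{(1)},\xi^{(2)}$ be the vector fields of the two actions of $G$. Then $c(f,g)(u,\xi^{(1)}+\xi^{(2)})=(\theta_f(u),\xi-\Ad_g\xi)$, which gives (Q2). Since $f$ is invariant under the second action, \eqref{eq: q2} gives
\begin{equation}\label{eq: fusinv}
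b'(u-\xi^{(2)},\cdot)=b(u,\cdot),\qquad\text{where }\xi=\theta_f(u).
\end{equation}
So every covector has the form $b'(u',\cdot)$, which is (Q3).
\end{proof}

\begin{lem}\label{lem: red}
Let $(N,b)$ be a twisted quasi-Hamiltonian $G\times K$-space with moment map $(f,\mu_K)$, where $f$ takes values in $G$. Suppose there is a $G$-equivariant map $C:N\to G$, with $g$ acting on the target by $C\mapsto Cg^{-1}$. Then $f^{-1}(1)/G$ is a twisted quasi-Hamiltonian $K$-space, whose form pulls back to the restriction of $b$.
\end{lem}

\begin{proof}
At a geometric point, if $\xi$ is orthogonal to the image of $\bth_f$ then $\xi_N=0$ by \eqref{eq: q2} and (Q3). The action is free, so $\xi=0$. Hence $f$ is smooth. Thus $Z=f^{-1}(1)$ is smooth, and so is $Z/G$, because $Z\cong G\times(Z\cap C^{-1}(1))$.

The restriction of $b$ to $Z$ is invariant, and the vectors $\xi_N$ lie in both of its kernels. So it descends, and (Q1) and (Q2) are inherited. Finally suppose $b(u,\cdot)$ vanishes on the tangent space to $Z$ at a geometric point. Then $b(u,\cdot)=(\xi,\bth_f)=b(\xi_N,\cdot)$ for some $\xi$, and so $u=\xi_N$. This gives (Q3).
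\end{proof}

For a function $f$ on a twisted quasi-Hamiltonian space, define the vector field $X_f$ by $b(X_f,\cdot)=df$.

\begin{lem}\label{lem: poisson}
If $f$ is invariant then $d\mu(X_f)=0$. On invariant functions, $\{f,g\}=X_f(g)$ is a skew biderivation satisfying the Jacobi identity.
\end{lem}

\begin{proof}
The first claim is (Q2). Hence $b(u,X_f)=-u(f)$ by (Q1), which gives skew-symmetry. Putting $x=X_f$ in $Db=\Theta_3(\mu)$ now gives $L_{X_f}b=0$. Therefore $[X_f,X_g]=X_{\{f,g\}}$.
\end{proof}

\subsection{Discs}\label{ssn: discs}
Fix an irregular class and put
$$\cA=G\times H(\partial)\times\Sto_1\times\cdots\times\Sto_s,$$
with points $(C,h,S_1,\ldots,S_s)$ and the action of $G\times H$ described after \eqref{eq: word}. We also allow the first factor to be any twist of $G$. Define $\mu_G$ and $b$ by
\begin{equation}\label{eq: bdef}
(\mu_G,b)=\wh C^{-1}\,\bigl(\wh{h^{-1}}\bigr)^{-1}\,\wh S_s\cdots\wh S_1\,\wh C.
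\end{equation}
Over $\IC$, multiplying this out from the right shows that $\frac12(b^t-b)$ is the two-form of \cite{BY} \S6.1.

It is more useful to multiply from the left. For a tangent vector $u$ put
$$\gamma=\bth_C(u),\quad\eta=\theta_h(u),\quad\sigma_j=\theta_{S_j}(u),\quad y_j=-\theta_{C^{-1}hS_s\cdots S_{j+1}}(u)\quad(0\le j\le s).$$
Then
\begin{equation}\label{eq: rec}
y_s+\eta=\Ad_h^{-1}\gamma,\qquad y_{j-1}+\sigma_j=\Ad_{S_j}^{-1}y_j,
\end{equation}
and \eqref{eq: bdef} becomes
\begin{equation}\label{eq: b}
b(u,v)=(\gamma-y_0,\bth_C(v))-(y_s,\theta_h(v))-\sum_{j=1}^s(y_j,\bth_{S_j}(v)).
\end{equation}

We will bound $u$ in terms of the covector $b(u,\cdot)$. Let $\lu_j^\pm=\bigoplus_{q\in\Phi_j^\pm}\g_q$, and write $y_j=y_j^-+y_j^0+y_j^+$ according to $\g=\lu_j^-\oplus\lh\oplus\lu_j^+$. Decompose $\gamma$ in the same way as $y_0$. We have $\ls_j=\lu^-_{j-1}\cap\lu_j^+$, and the form pairs this perfectly with $\bar\ls_j=\lu_{j-1}^+\cap\lu_j^-$.

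Suppose now that $k$ is a field, and let $\cO$ be a commutative $k$-algebra with a degree function $\deg:\cO\to\IZ\cup\{-\infty\}$. By this we mean that $\deg(a+a')\le\max(\deg a,\deg a')$ and $\deg(aa')\le\deg a+\deg a'$, that $\deg\le0$ on $k$, and that only $0$ has degree $-\infty$. The degree of an element of $\g_q\otimes\cO$ is the largest degree of its coordinates. For $x=\sum x_q\in\g\otimes\cO$ put
$$|x|_j=\max_q\,(\deg x_q+e_j(q)),$$
and define $|x|_*$ likewise using $e_*=\frac12(e_0+e_1)$.

\begin{lem}\label{lem: est}
Take an $\cO$-point of $\cA$ such that $\Ad_{S_j}^{\pm1}$ does not increase $|\cdot|_j$, and the matrix entries of $\Ad_h^{\pm1}$ have degree at most $1$. Let $u$ be a tangent vector there and $n\in\IZ\cup\{-\infty\}$. Suppose that
$$|\gamma-y_0|_*\le n,\qquad\deg y_s^0\le n,\qquad|\bar\ls_j\text{-component of }y_j|_j\le n\quad(1\le j\le s).$$
Then $|\gamma|_*\le n$ and $|\sigma_j|_j\le n$ for $1\le j\le s$.
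\end{lem}

\begin{proof}
If $s=0$ then $\g=\lh$ and this is clear, so assume $s\ge1$. The subspace $\ls_j^\perp$ is complementary to $\bar\ls_j$, is preserved by $S_j$, and contains $\ls_j$. So by \eqref{eq: rec} the $\bar\ls_j$-component of $y_{j-1}$ also has $|\cdot|_j\le n$.

Next, $\lh\oplus\lu_j^+$ is preserved by $S_j$ and contains $\ls_j$. Hence $y_j^-$ is the $\lu_j^-$-component of $\Ad_{S_j}x$, where $x$ is the component of $y_{j-1}$ in $\lu_j^-=\bar\ls_j\oplus(\lu_j^-\cap\lu_{j-1}^-)$. Similarly, using $\lh\oplus\lu_{j-1}^-$, we obtain $y_{j-1}^+$ by applying $\Ad_{S_j}^{-1}$ to the component of $y_j$ in $\lu^+_{j-1}=\bar\ls_j\oplus(\lu_{j-1}^+\cap\lu_j^+)$ and projecting. Thus
\begin{equation}\label{eq: step}
|y_j^-|_j\le\max(n,|y_{j-1}^-|_j),\qquad|y_{j-1}^+|_j\le\max(n,|y_j^+|_j).
\end{equation}
By Lemma \ref{lem: heights} we have $|\cdot|_{j+1}\le|\cdot|_j$ on $\lu_j^-$ and $|\cdot|_j\le|\cdot|_{j+1}$ on $\lu_j^+$. More precisely, for $j=0$,
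$$|\cdot|_1\le|\cdot|_*\le|\cdot|_0-2\ \text{ on }\lu_0^-,\qquad|\cdot|_0+2\le|\cdot|_*\le|\cdot|_1\ \text{ on }\lu_0^+.$$
Iterating \eqref{eq: step}, and using $|\gamma-y_0|_*\le n$, we find
$$|y_s^-|_s\le\max(n,|\gamma^-|_*),\qquad|\gamma^+|_*\le\max(n,|y_s^+|_s).$$
On the other hand $\gamma^\pm=\Ad_hy_s^\pm$. Since $\Ad_h\g_q=\g_{q'}$ and $e_0(q')=e_s(q)$, the numbers $|\gamma^\pm|_0$ and $|y_s^\pm|_s$ differ by at most $1$. Hence
$$|\gamma^-|_*\le|y_s^-|_s-1,\qquad|y_s^+|_s\le|\gamma^+|_*-1.$$
The last two displays force $|\gamma^\pm|_*\le n$ and $|y_s^\pm|_s\le n$. Then \eqref{eq: step} gives $|y_j^\pm|_j\le n$ and $|y_{j-1}^\pm|_j\le n$ for $1\le j\le s$.

Finally $y^0_{j-1}$ is the $\lh$-component of $\Ad_{S_j}^{-1}y_j$. Descending induction from $j=s$ gives $\deg y_j^0\le n$ for all $j$, and so $\deg\gamma^0\le n$. The bound on $\sigma_j$ follows from \eqref{eq: rec}.
\end{proof}

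\begin{prop}\label{prop: disc}
Over any ring $k$, $(\cA,b)$ is a twisted quasi-Hamiltonian $G\times H$-space with moment map $(\mu_G,h^{-1})$.
\end{prop}

\begin{proof}
The form is invariant since $c(xfy,y^{-1}gz)=c(f,g)$ for constant $x,y,z$. Apply the homomorphisms of Lemma \ref{lem: pw} to \eqref{eq: bdef}. The two factors involving $C$ cancel, and the $\wh S_j$ are killed because $\ls_j$ is isotropic. What remains is (Q1).

For (Q2) use \eqref{eq: b}. If $v$ is generated by $\xi\in\g$ then $\bth_C(v)=-\Ad_C\xi$, and the claim follows from $\theta_{\mu_G}(u)=\Ad_C^{-1}(\gamma-y_0)$. If $v$ is generated by $\zeta\in\lh$ then
$$\bth_C(v)=\zeta,\qquad\theta_h(v)=\Ad_h^{-1}\zeta-\zeta,\qquad\bth_{S_j}(v)=\zeta-\Ad_{S_j}\zeta.$$
By \eqref{eq: rec} the $j$th term of the sum in \eqref{eq: b} is $(y_j-y_{j-1},\zeta)$. So $b(u,v)=(\gamma-\Ad_hy_s,\zeta)=(\Ad_h\eta,\zeta)=-(\theta_{h^{-1}}(u),\zeta)$.

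It is enough to check (Q3) at a point with values in a field, which we may take to be $k$. Let $\cO=k$, with all nonzero elements of degree $0$. By \eqref{eq: contract}, $\Ad_{S_j}^{\pm1}$ does not increase $|\cdot|_j$. If $b(u,\cdot)=0$ then \eqref{eq: b} shows that Lemma \ref{lem: est} applies with $n=-\infty$. So $\gamma$ and the $\sigma_j$ vanish, as does $\eta=\Ad_h^{-1}\gamma^0-y_s^0$. Hence $u=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: ring}}
Take $\cA$ with $I=0$, $C=A_l^{-1}$ and $h=B_l$, and fuse its two actions of $G$. This gives a space with moment map $A_lB_lA_l^{-1}B_l^{-1}$, whose form is the second component of the commutator of $\wh A_l$ and $\wh B_l$. Fusing these with one space $\cA$ for each boundary circle makes $M$ a twisted quasi-Hamiltonian $G\times\bH$-space with moment map $(w,\mu)$. Explicitly, $(w,b)$ is obtained from \eqref{eq: word} by replacing $h_i$ with the inverse of $\wh{h_i^{-1}}$, and each other letter $f$ with $\wh f$. Lemma \ref{lem: red}, with $C=C_1$, then gives the structure on $\cR$. All of this commutes with base change.

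If $G$ is not given with a form, let $G'=G\ltimes\g^*$. The natural pairing on $\g\oplus\g^*$ is perfect, and invariant under $G'$ and $\Gamma$. The irregular classes of $G$ give irregular classes of $G'$ with the same sets $\Phi$. The maps $G\to G'\to G$ respect the centralisers and the Stokes groups, so $\cR$ is a retract of the smooth scheme $\cR'$ attached to $G'$. It is therefore formally smooth, and it is finitely presented.\qed

\section{Lifting to $K_2$}\label{sn: k2}

From now on $k=\IC$ and $G$ is connected and reductive, unless stated otherwise. We use Zariski sheaves on the category of smooth varieties. Let $\cK_2$ be the sheaf associated to $K_2$, written multiplicatively, and let $\dlog:\cK_2\to\Omega^2$ be the map sending $\{f,g\}$ to $\dlog f\wedge\dlog g$.

A \emph{curving} of a $\cK_2$-torsor $\cE$ assigns a two-form $\varpi(e)$ to each section $e$ of each pullback of $\cE$. It must be compatible with pullback and satisfy $\varpi(\kappa e)=\dlog\kappa+\varpi(e)$. Curvings add under products of torsors.

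\begin{defn}\label{defn: k2}
A $K_2$-lift of $\cR$ consists of an $H_i$-equivariant $\cK_2$-torsor $\cE_i$ with a curving on each factor of $\bH(\bar\partial)$, and an $\bH$-invariant section $\tau$ of $\mu^*(\cE_1\boxtimes\cdots\boxtimes\cE_m)$, such that $\varpi(\tau)=\omega$.
\end{defn}

In this section the form on $\g$ may be degenerate. The word \eqref{eq: word} still defines $\omega$, and $\omega$ depends linearly on the form.

\subsection{Central extensions}
Suppose the form is even. Let $T\subset G$ be a maximal torus with coordinates $x_i$, and let $(B_{ij})$ be the matrix of the form on its cocharacter lattice. Choose an integer matrix $(D_{ij})$ with $D_{ij}+D_{ji}=-B_{ij}$. We will use three known facts.

(a) There is a central extension of sheaves $1\to\cK_2\to E\to G\to1$ whose restriction to $T$ has cocycle $\prod\{x_i,y_j\}^{D_{ij}}$. Up to isomorphism it is determined by the form. This is the classification of \cite{BD} (Thms 3.16 and 7.2) over an algebraically closed field.

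(b) For smooth $V$ we have $H^i(V\times\mathbb A^1,\cK_2)=H^i(V,\cK_2)$ \cite{She}.

(c) The second cohomology of the complex $\Omega^2(G)\to\Omega^2(G^2)\to\Omega^2(G^3)\to\cdots$, with the differential of group cohomology, is $(S^2\g^*)^G$, naturally in $G$ \cite{Bott, Tot}. In particular restriction to $T$ is injective on it.

By (a) each automorphism of $G$ preserving the form lifts to an automorphism of $E$ fixing $\cK_2$. Since $\Gamma$ is free we can lift its action, and obtain a central extension $\wt E=E\rtimes\Gamma$ of $\wt G$. Write $\bar e$ for the image of $e$ in $\wt G$, and put $a(f,g)=\frac12(c(f,g)^t-c(f,g))$.

Call a two-form $\phi$ on a group \emph{additive} if its pullback by the multiplication is ${\rm pr}_1^*\phi+{\rm pr}_2^*\phi$. Such a form is zero, as one sees by evaluating on one vector tangent to each factor.

\begin{lem}\label{lem: curving}
The torsor $\wt E$ has a curving such that $\varpi(ee')=\varpi(e)+\varpi(e')+a(\bar e,\bar e')$.
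\end{lem}

\begin{proof}
Since $H^1(G,\Omega^2)=0$, the torsor $E$ has a curving $\varpi_0$. Then $\varpi_0(ee')-\varpi_0(e)-\varpi_0(e')$ is the pullback of a cocycle $a_0\in\Omega^2(G^2)$. On $T$, $a_0$ is cohomologous to $\sum D_{ij}\dlog x_i\wedge\dlog y_j$, whereas $a=-\frac12\sum B_{ij}\dlog x_i\wedge\dlog y_j$. The difference of these is, up to sign, the coboundary of $\frac14\sum(D_{ij}-D_{ji})\dlog x_i\wedge\dlog x_j$. By (c) we can add a two-form on $G$ to $\varpi_0$ to get a curving $\varpi$ of $E$ with the stated property.

Two such curvings differ by an additive form, so $\varpi$ is unique, and hence $\Gamma$-invariant. Extend it to $\wt E$ by $\varpi(e\delta)=\varpi(e)$ for $\delta\in\Gamma$.
\end{proof}

\begin{lem}\label{lem: split}
Over each Stokes group $E$ has an $H$-equivariant section $S\mapsto\wt S$ with $\varpi(\wt S)=0$.
\end{lem}

\begin{proof}
The Stokes group is an affine space. So by (b) there is a unique section with $\wt1=1$. The failure of this section to be multiplicative is an element of $\cK_2(\Sto_j\times\Sto_j)=K_2(\IC)$, and its failure to be equivariant is an element of $\cK_2(H\times\Sto_j)=\cK_2(H)$. Both are trivial, by setting the Stokes variables equal to $1$. As $a$ vanishes on $\Sto_j\times\Sto_j$, the form $\varpi(\wt S)$ is additive, and so it is zero.
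\end{proof}

\subsection{Proof of Theorem \ref{thm: k2}}
Let $\cE_i$ be the restriction of $\wt E$ to $H_i(\partial)^{-1}$, with $H_i$ acting by conjugation. Locally on $\cR$ choose lifts $\wt C_i,\wt A_l,\wt B_l$ to $\wt E$, and lifts $\epsilon_i$ of $h_i^{-1}$. Since $w=1$, the product
$$\kappa=\prod_i\wt C_i^{-1}\epsilon_i^{-1}\wt S_{is_i}\cdots\wt S_{i1}\wt C_i\ \prod_l\wt A_l\wt B_l\wt A_l^{-1}\wt B_l^{-1}$$
is a local section of $\cK_2$. It does not depend on the lifts of $C_i,A_l,B_l$, and multiplying $\epsilon_i$ by a section of $\cK_2$ divides $\kappa$ by that section. Hence the local sections
$$\tau=\kappa\cdot(\epsilon_1\boxtimes\cdots\boxtimes\epsilon_m)$$
glue to a global one. If we act by a point of $\bH$, conjugating the $\epsilon_i$ accordingly, then by Lemma \ref{lem: split} the whole product is conjugated. As $\kappa$ is central, $\tau$ is invariant.

By Lemma \ref{lem: curving} the map $e\mapsto(\bar e,\varpi(e))$ is a homomorphism to the extension of $\wt G$ by two-forms with cocycle $a$. So is the map $(f,b)\mapsto(f,\frac12(b^t-b))$ on the group of Lemma \ref{lem: pw}. Comparing $\kappa$ with the word defining $b$ gives $\dlog\kappa=\omega-\sum\varpi(\epsilon_i)$. That is, $\varpi(\tau)=\omega$.

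Conversely, suppose the three-holed sphere has a $K_2$-lift, and let $y$ be a cocharacter. Map $(\IC^*)^2$ to $\cR$ by
$$C_i=1,\qquad(h_1,h_2,h_3)=(y(x_1),\,y(x_2),\,y(x_1x_2)^{-1}).$$
The pullback of $\omega$ is $-\frac12(y,y)\dlog x_1\wedge\dlog x_2$. Each $h_i$ factors through a curve. On an open subset of this curve $\cE_i$ has a section, whose curving is zero for dimension reasons. So the pullback of $\omega$ lies in $\dlog K_2(\IC(x_1,x_2))$. Its iterated residue at $x_1=0$, $x_2=0$ is therefore an integer.\qed

\begin{cor}\label{cor: fibre}
For any monodromy-invariant form, the restriction of $\omega$ to a smooth subvariety $N$ of a fibre of $\mu$ is a linear combination of forms $\dlog\kappa$ with $\kappa\in\cK_2(N)$.
\end{cor}

\begin{proof}
Invariant forms on $\g$ correspond to Weyl-invariant forms on ${\rm Lie}(T)$, and invariance under the monodromy is a rational linear condition on these. So we may assume the form is even. Then divide $\tau|_N$ by a constant section of $\mu^*(\boxtimes\,\cE_i)|_N$.
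\end{proof}

\section{Compactifications}\label{sn: cy}

The form is nondegenerate again. Let $\pi:\cR\to\MB$ be the quotient map. Call an irreducible closed Poisson subvariety $Y\subset\MB$ \emph{admissible} if it lies in a fibre of $\MB\to\bH(\bar\partial)\spq\bH$. By Lemma \ref{lem: poisson} the Hamiltonian vector fields of invariant functions preserve $\mu^{-1}(\overline\cC)$. So the irreducible components of $\mu^{-1}(\overline\cC)\spq\bH$ are admissible. We will prove Theorem \ref{thm: cy} for the normalisation of any admissible $Y$.

\subsection{Symplectic leaves}
Note first that each fibre of the quotient map of a twist $H(\partial)$ contains finitely many orbits. For a torus the fibres are orbits. For an adjoint group the twist is a component of the reductive group ${\rm Aut}(H)$. Elements of one fibre then have conjugate semisimple parts, and the centraliser of a semisimple element has finitely many unipotent classes. The general case follows from the isogeny $H\to H_{\rm ad}\times H/[H,H]$.

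\begin{prop}\label{prop: leaf}
An admissible variety $Y$ is generically symplectic. Its symplectic form $\omega_Y$ is a linear combination of forms $\dlog f\wedge\dlog g$ with $f,g\in\IC(Y)^*$.
\end{prop}

\begin{proof}
We use Luna's slice theorem \cite{Luna}. Over a dense smooth open subset $Y'\subset Y$ the closed orbits have conjugate stabilisers. Their union $F$ lies in a Luna stratum, whose tangent space at $\rho$ is $T_\rho(\bH\rho)+(T_\rho\cR)^K$, where $K$ is the reductive stabiliser of $\rho$. Since $\mu(F)$ meets only finitely many orbits, there is a fibre of $\mu$ whose intersection with $F$ dominates $Y$. Choose a smooth irreducible locally closed subvariety $N$ of this intersection such that $\pi:N\to Y'$ is \'etale.

Let $v\in T_\rho N$ and let $\bar v$ be its projection to the $K$-invariants. Then $v-\bar v=\xi_\cR$ for some $\xi\in{\rm Lie}(\bH)$, and $d\mu(\bar v)=0$. By (Q2) the $K$-invariant covector $b(\bar v,\cdot)$ vanishes on the orbit. The orbit is closed, so this covector is $df_\rho$ for some invariant function $f$. Thus $v=X_f+\xi_\cR$ at $\rho$.

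It follows that Hamiltonian vectors span the tangent space to $Y$ at $\pi(\rho)$, so $Y$ is symplectic there. Moreover for $v'\in T_\rho N$ we have $\omega(v,v')=-b(v,v')=-df(v')$, by \eqref{eq: q2}. So $\omega|_N=\pi^*\omega_Y$, with the convention $\omega_Y(X_f,\cdot)=-df$.

Let $L$ be a finite Galois extension of $\IC(Y)$ containing $\IC(N)$. By Corollary \ref{cor: fibre}, $\omega_Y=\sum c_i\dlog\kappa_i$ with $c_i\in\IC$ and $\kappa_i\in K_2(L)$. Now average over the Galois group. The product of the conjugates of $\kappa_i$ is the image of its norm in $K_2(\IC(Y))$ (\cite{GS} \S7.3), and this group is generated by symbols.
\end{proof}

\subsection{A filtration of degree zero}
By a \emph{filtration} of an algebra we mean an exhaustive multiplicative filtration $\IC=F_0\subset F_1\subset\cdots$ whose Rees algebra $\bigoplus F_nt^n$ is finitely generated. We put $F_n=0$ for $n<0$.

\begin{prop}\label{prop: filt}
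If $Y$ is admissible then $\cO(Y)$ has a filtration with $\{F_n,F_{n'}\}\subset F_{n+n'}$.
\end{prop}

\begin{proof}
Call a filtration of the functions on a twisted quasi-Hamiltonian space \emph{good} if it is stable under the group, and $X_f(F_{n'})\subset F_{n+n'}$ for all $f\in F_n$. A tensor product of good filtrations is good. Fusion also preserves goodness. Indeed by \eqref{eq: fusinv} and (Q2) it adds $\sum_a\xi_a^{(1)}(f)\,\check\xi_a^{(2)}$ to $X_f$, where $\xi_a,\check\xi_a$ are dual bases of $\g$.

So if each space $\cA$ has a good filtration then so does $M$. By reductivity it induces a filtration of $\cO(M)^{G\times\bH}$, and this algebra maps onto $\cO(\cR)^\bH$ and then onto $\cO(Y)$. These maps are Poisson, by Lemmas \ref{lem: red} and \ref{lem: poisson}, and the image filtration has the required property.

It remains to treat $\cA$. We filter each factor as follows, and take the tensor product. Write $x^L$ and $x^R$ for left and right invariant vector fields.

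$\bullet$ Grade $\cO(\Sto_j)$ by giving $\phi$ degree $r$ if $\phi(e_j(t)^{-1}Se_j(t))=t^r\phi(S)$. This grading is positive by \eqref{eq: contract}. For $x\in\g_q\cap\ls_j$ the fields $x^L,x^R$ have degree $e_j(q)$. The matrix entries of $\Ad_{S_j}^{\pm1}$ from $\g_q$ to $\g_{\tilde q}$ have degree $e_j(q)-e_j(\tilde q)$, so these operators do not increase $|\cdot|_j$.

$\bullet$ Choose a finite dimensional $H\times H$-stable subspace generating $\cO(H(\partial))$ and containing the entries of $\Ad_h^{\pm1}$. Give it weight $1$, and let $F_n$ be spanned by the products of total weight at most $n$. The fields $x^L,x^R$ $(x\in\lh)$ preserve this filtration.

$\bullet$ Choose a finite dimensional $G\times G$-stable subspace $V$ generating the functions of $C$. Give $\phi\in V$ weight $n_0+r$ if $\phi(e_*(t)^{-1}C)=t^r\phi(C)$, where $n_0$ is large enough to make all the weights positive, and filter by total weight. For $x\in\g_q$ the field $x^R$ maps $F_n$ to $F_{n+e_*(q)}$.

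The resulting filtration of $\cO(\cA)$ is stable under $G\times H$, because $H$ commutes with $\IT$. Let $f\in F_n$ and $u=X_f$. By \eqref{eq: b},
$$(\gamma-y_0,x)=x_C^Rf,\qquad(y_s,x)=-x^L_hf,\qquad(y_j,x)=-x^R_{S_j}f$$
for $x$ in $\g$, $\lh$ and $\ls_j$ respectively. As $\g_q$ pairs with $\g_{-q}$, these give the hypotheses of Lemma \ref{lem: est} at the universal point, with $\cO=\cO(\cA)$. So $|\gamma|_*\le n$ and $|\sigma_j|_j\le n$. Since $\eta=\Ad_h^{-1}\gamma^0-y_s^0$, we have
$$X_f=\gamma^R_C+(\gamma^0)^R_h-(y_s^0)^L_h+\sum_j(\sigma_j)^L_{S_j},$$
and each of these terms raises the filtration by at most $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: cy}}
Let $U$ be the normalisation of an admissible $Y$ of dimension $2n$. In characteristic zero the normalisation of a finitely generated Poisson domain is Poisson \cite{Kal}, and the minimal primes of a Poisson ideal are Poisson. Let $\Lambda$ be the Poisson bivector of $U$.

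Suppose $\Lambda^n$ vanishes somewhere on the smooth locus. Its zero locus is then a Poisson divisor. The closure of a component of it maps onto an admissible subvariety of $Y$ of odd dimension, contradicting Proposition \ref{prop: leaf}. So the smooth locus is symplectic, and part 1) follows from the same proposition.

Let $B$ be the normalisation of the Rees algebra of Proposition \ref{prop: filt}. It is a finitely generated graded Poisson algebra, with $B_0=\IC$ and $B[t^{-1}]=\cO(U)[t^{\pm1}]$. The bracket has degree zero and $t$ is central. Let $X=\Proj B$ and let $D$ be the reduced divisor $\{t=0\}$. Then $X$ is a normal projective Poisson variety and $X\setminus D=U$.

Let $\phi\in B$ be homogeneous of degree $r>0$. On the chart $\phi\ne0$ the set $D$ is cut out by $z=t^r/\phi$. For any function $g$ on this chart
$$\{z,g\}=-z\,\{\phi,g\}/\phi,$$
and $\{\phi,g\}/\phi$ is regular there. So each component of $D$ is a Poisson subvariety. Hence $\Lambda^n$ vanishes along it, and $\omega_U^n$ has a pole along it.

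On the other hand, by part 1), $\omega_U^n$ is a linear combination of products of logarithmic differentials. So it has at most a simple pole along any divisor on any normal birational model of $X$. Therefore $\operatorname{div}(\omega_U^n)=-D$. On a resolution, the discrepancies of $(X,D)$ are the orders of vanishing of $\omega_U^n$. These are at least $-1$, so the pair is log canonical.\qed

\begin{proof}[Proof of Corollary \ref{cor: sphere}]
The dual boundary complex $\Delta$ has dimension less than $2n$, and $\wt H_{i-1}(\Delta,\IQ)\cong\Gr^W_{4n}H^{4n-i}(U,\IQ)$ \cite{Pay}. This vanishes for $i<2n$ because $U$ is affine.

For $i=2n$ we use the facts that logarithmic forms inject into cohomology, and that those of top degree make up $F^{2n}H^{2n}(U)$ \cite{Del}. The latter space maps onto $\Gr^W_{4n}H^{2n}(U,\IC)$. A logarithmic $2n$-form is $f\omega_U^n$, where $f$ is regular on $U$ and has no pole along $D$, so $f$ is constant. Thus the rank is at most one.

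By part 1) of Theorem \ref{thm: cy}, on a dense open subset $U'$ the form $\omega_U^n$ is pulled back from an invariant form on a torus. Its class in $H^{2n}(U')$ is nonzero, and lies in a Hodge substructure that is pure of weight $4n$. So the class of $\omega_U^n$ is not in $W_{4n-1}H^{2n}(U)$, and the rank is exactly one.
\end{proof}

\subsection{Examples}\label{ssn: eg}
Take $G=\GL_2$ over $\IZ$ with the trace form, and a sphere with one pole whose exponents are $\pm z^{-5/2}$. This is the case of the first Painlev\'e equation. The relation is $hS_5\cdots S_1=1$, with $h$ antidiagonal and the $S_j$ alternately upper and lower unitriangular. Let $x,y,z$ be the off-diagonal entries of $S_2,S_3,S_4$. The lower left entry of $S_5\cdots S_1$ is $xyz+x+z$, and when it is a unit the relation determines $S_1$, $S_5$ and $h$. So $\cR$ is the open subset of $\mathbb A^3_\IZ$ where $xyz+x+z$ is invertible. By Theorem \ref{thm: ring} it is twisted quasi-Hamiltonian in every characteristic, including $2$. Over $\IC$ the quotient is the smooth cubic surface $xyz+x+z=1$. The logarithmic form $\dlog x\wedge\dlog z$ is regular on it. By the uniqueness shown in the last proof, the symplectic form is a multiple of $\dlog\{x,z\}$.

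Now take the additive group $G=\IC$, with the form given by multiplication, on a tame one-holed torus. Then $\cR=\MB$ is the affine plane, with $\omega=-dA\wedge dB$. This is quasi-Hamiltonian, as Theorem \ref{thm: ring} predicts. However the plane has no nonzero logarithmic two-forms, so reductivity cannot be dropped from Theorems \ref{thm: k2} and \ref{thm: cy}.

\end{document}
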